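\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gaussian measures and equations of Whitham type]{The sharp dispersion
threshold for quasi-invariance of Gaussian measures for equations of Whitham type}
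\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the flow of
\[
\partial_t u+u\partial_x u+L(\partial_x u)=0
\]
on the torus transports the Gaussian measure with covariance $|\partial_x|^{-2s}$,
when $L$ is a Fourier multiplier of order $\alpha$. For $s>\frac52$ the answer
depends on $\alpha$ alone. If $\alpha>\frac12$, the measure is quasi-invariant. If
$0<\alpha\le\frac12$, then at every time $t\neq0$ the transported measure is singular
with respect to every measure with independent Fourier coefficients. For weaker
dispersion the same holds outside a countable set of times. The singular cases include
the Whitham equation, both with and without surface tension. Singularity is proved by
showing that the high frequencies of a solution carry a record of the low frequencies
through which they travel.
\end{abstract}

\maketitle

\section{Introduction}

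Let $L$ be the Fourier multiplier operator on $\T=\R/2\pi\Z$ with a real and even symbol
$m$. The subject of this paper is the equation
\begin{equation}\label{eq:main}
\partial_t u+u\partial_x u+L(\partial_x u)=0,\qquad u(0,x)=\varphi(x),
\end{equation}
with the random initial data
\begin{equation}\label{eq:data}
\varphi(x)=\sum_{n\neq0}\frac{g_n}{|n|^{s}}\,e^{inx}.
\end{equation}
Here $g_1,g_2,\dots$ are independent standard complex Gaussian variables and
$g_{-n}=\overline{g_n}$. We denote the law of \eqref{eq:data} by $\mu_s$. The choice
$m(\xi)=|\xi|^\alpha$ gives the fractional Korteweg--de Vries (fKdV) equations, among
them the Benjamin--Ono (BO) equation for $\alpha=1$ and the KdV equation for $\alpha=2$.
The choice
\begin{equation}\label{eq:whitham}
m(\xi)=\sqrt{(1+\mathsf b\,\xi^2)\frac{\tanh\xi}{\xi}}
\end{equation}
gives the Whitham equation for water waves with surface tension $\mathsf b\ge0$.

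A measure is quasi-invariant under a flow if the flow preserves its null sets. Tzvetkov
\cite{Tz} proved this property of $\mu_s$ for equations of Benjamin--Bona--Mahony type.
In the final section of that paper he asked whether dispersion can be exploited in such
problems, and for situations where the transported measure is singular and its evolution
can be described. Quasi-invariance has since been established for many semilinear
equations (see, e.g., \cite{OST,PTV1,FS,GLT,Fo}). It fails for a model without dispersion
\cite{OST} and for the cubic Szeg\H{o} equation at low regularity \cite{CT}. Recent
negative results concern transport flows \cite{dSL}, the Navier--Stokes equations
\cite{NT}, and energy-critical and supercritical Schr\"odinger equations \cite{Coe}.

For \eqref{eq:main}, where the nonlinearity loses a derivative, the results known to us
require integrability or strong dispersion. The conservation laws of the KdV and BO
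equations yield invariant measures that are absolutely continuous with respect to
$\mu_s$, for discrete sets of $s$ \cite{Zh,TV}. Planchon, Tzvetkov and Visciglia
\cite{PTV2} proved quasi-invariance for generalized KdV equations, where $\alpha=2$. This
leaves open how much dispersion is needed for quasi-invariance. We show that the exact
threshold is $\alpha=\frac12$.

Write $p(\xi)=\xi m(\xi)$. We say that $L$ has \emph{order} $\alpha>0$ if $p$ is smooth
for $\xi\gg1$ and satisfies there
\begin{equation}\label{eq:order}
|p''(\xi)|\gtrsim\xi^{\alpha-1},\qquad |p^{(j)}(\xi)|\lesssim_j\xi^{1+\alpha-j}\quad(j\ge2).
\end{equation}
The group velocity $c=p'$ then satisfies $|c(\xi)|\simeq|\xi|^\alpha$ for $|\xi|\gg1$. We
say that $L$ has order $\alpha=0$ if $p$ is $C^1$ for $\xi\gg1$ and $p'$ has a finite
limit at infinity, and in this case $c$ denotes the limit. Thus order $0$ includes the
symbols $|\xi|^a$ with $a\le 0$.

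For $s>2$ the measure $\mu_s$ is carried by $H^\sigma(\T)$ with
$\frac32<\sigma<s-\frac12$, where \eqref{eq:main} is locally well-posed. Let $X_t$ be the
set of data whose solution exists up to and including time $t$, and let
$\Phi_t\colon X_t\to X_{-t}$ be the flow map. The transported measure is
\[
\mu_{s,t}(\Sigma)=\mu_s\{\varphi\in X_t:\Phi_t\varphi\in\Sigma\}.
\]
We write $f_n$ for the Fourier coefficients of a function $f$ on $\T$. A \emph{product
measure} is a probability measure on real mean-zero functions under which
$f_1,f_2,\dots$ are independent. Examples are $\mu_s$ and all other translation
invariant Gaussian measures. The two sides of the threshold are described by the
following theorems.

\begin{theorem}[Quasi-invariance]\label{thm:qi}
Let $L$ have order $\alpha>\frac12$ and let $s>2$. For every $t\in\R$, the measure
$\mu_{s,t}$ is equivalent to the restriction of $\mu_s$ to $X_{-t}$. In particular, if
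almost all solutions are global, then $\mu_{s,t}$ is equivalent to $\mu_s$.
\end{theorem}

\begin{theorem}[Singularity]\label{thm:sing}
Let $L$ have order $0\le\alpha\le\frac12$ and let $s>2+\alpha$.
\begin{itemize}
\item[(i)] If $\alpha>0$, then for every $t\ne0$ the measure $\mu_{s,t}$ is singular with
respect to every product measure, and in particular with respect to $\mu_s$.
\item[(ii)] If $\alpha=0$, the same is true for all $t$ outside a countable set.
\item[(iii)] If $0<\alpha<\frac12$, $t\neq0$ and $k\ge1$, then
\begin{equation}\label{eq:recover}
\frac1N\sum_{N<n\le2N}c(n)\,n^{2s}f_{n+k}\overline{f_n}\longrightarrow-(2s+1)f_k
\qquad(N\to\infty)
\end{equation}
in measure with respect to $\mu_{s,t}(\mathrm df)$.
\end{itemize}
\end{theorem}

\begin{remark}
Weakly dispersive equations of the form \eqref{eq:main} can exhibit wave breaking, which
is why the sets $X_t$ appear. Each $X_t$ contains a ball of $H^\sigma(\T)$ about the
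origin, so $\mu_{s,t}$ is never the zero measure.
\end{remark}

\begin{remark}
The condition $s>2$ is the full range allowed by the classical local theory. We do not
decide singularity for $2<s\le2+\alpha$, nor whether the exceptional set in (ii) can
contain a nonzero time.
\end{remark}

For the fKdV equations and $s>\frac52$, quasi-invariance therefore holds if and only if
$\alpha>\frac12$. Theorem \ref{thm:qi} also applies to the intermediate long wave, Smith
and Benjamin equations, and it covers the BO equation for every real $s>2$. The symbol
\eqref{eq:whitham} has order $0$ when $\mathsf b=0$. When $\mathsf b>0$ it has order
exactly $\frac12$, so the endpoint of Theorem \ref{thm:sing} is the case of capillary
waves. In contrast to the Szeg\H{o} equation \cite{CT}, quasi-invariance is not restored by
taking smoother data. Formula \eqref{eq:recover} describes what happens instead: once
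$t\neq0$, the whole solution is almost surely determined by its Fourier coefficients above
any given frequency.

Our approach to Theorem \ref{thm:sing} comes from Arnesen's proof \cite{Ar}, based on work
of Koch and Tzvetkov \cite{KT}, that the flow map of \eqref{eq:main} is not uniformly
continuous. There a solution is approximated by an exact low-frequency solution $v$ plus a
high-frequency wave carried by $v$. The wave has almost no effect on $v$, but $v$ can be
read off from the wave. We use the same decomposition, with a random superposition of
waves. The phase shift observed in \cite{Ar} is a translation, which $\mu_s$ cannot see, so
we follow the effect of the variation of $v$. Roughly speaking, it changes the local
spectrum of the waves from $|\xi|^{-2s}$ to
\[
|\xi|^{-2s}\Big(1-(2s+1)\frac{v(t,x)}{c(\xi)}\Big)+\text{terms oscillating in }\xi .
\]
This is the modulation of short waves by long ones familiar from the conservation of wave
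action \cite{BG}. An average over $N$ modes of size $N$ has random fluctuations of size
$N^{-1/2}$, while the modulation has size $N^{-\alpha}$, and this explains the threshold.
To make the argument rigorous we use Wigner transforms (cf.\ \cite{GMMP}) and quadratic
statistics in the spirit of Baxter \cite{Ba}.

Theorem \ref{thm:qi} follows the scheme of \cite{Tz}, in the local form of \cite{PTV1}. The
same modulation is now absorbed into a cubic correction of the energy, and the loss of a
derivative is avoided by a symmetrization, as in the modified energy method of
\cite{HITW,PTV2}.

Section \ref{sec:prelim} collects the facts we need from the local theory. Theorem
\ref{thm:qi} is proved in Section \ref{sec:qi}, and Theorem \ref{thm:sing} in Section
\ref{sec:sing}.

\section{Preliminaries}\label{sec:prelim}

We normalize norms so that $\|f\|_{H^q}^2=\sum(1+n^2)^q|f_n|^2$, and we write
$D=-i\partial_x$ and $e_n=e^{inx}$. All solutions of \eqref{eq:main} are real and have mean
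zero. The following is classical; see \cite{ABFS} and \cite[Section 2]{Ar}.

\begin{theorem}\label{thm:lwp}
Let $m$ be real, even and of polynomial growth, and let $\sigma>\frac32$. For
$\varphi\in H^\sigma$, problem \eqref{eq:main} has a unique maximal solution, continuous in
time with values in $H^\sigma$. It depends continuously on $\varphi$, conserves the mean
and the $L^2$ norm, and exists at least for $|t|\le (C\|\varphi\|_{H^\sigma})^{-1}$. For
$q\ge\sigma$,
\begin{equation}\label{eq:energy}
\|u(t)\|_{H^q}\le\|\varphi\|_{H^q}
\exp\Big(C_q\Big|\int_0^t\|\partial_xu(\tau)\|_{L^\infty}\dd\tau\Big|\Big).
\end{equation}
\end{theorem}

By \eqref{eq:energy} the lifespan does not depend on $\sigma$, so we are free to choose
$\sigma\in(\frac32,s-\frac12)$. The symmetry $u(t,x)\mapsto u(-t,-x)$ conjugates all Fourier
coefficients and preserves $\mu_s$. It therefore suffices to prove both theorems at a time
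$t=T>0$. For $A_0>0$ set
\[
G=\Big\{\varphi\in X_T:\sup_{0\le t\le T}\|\Phi_t\varphi\|_{H^\sigma}\le A_0\Big\}.
\]
These sets are translation invariant, and they exhaust $X_T$ as $A_0\to\infty$.

Fix an even function $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-\frac12,\frac12]$. Put $\chi_M(\xi)=\chi(\xi/M)$ and $S=\chi_M(D)$, and let $\Phi^M_t$
be the flow of
\begin{equation}\label{eq:trunc}
\partial_tv+S(Sv\,\partial_xSv)+L(\partial_xv)=0 .
\end{equation}
The modes $|n|\le M$ solve an ordinary differential equation that conserves the $L^2$ norm,
and the other modes evolve linearly. Hence this flow is global. We set
$\Phi^\infty_t=\Phi_t$.

\begin{lemma}\label{lem:stab}
There are $A,\varepsilon_0>0$, depending only on $\sigma$, $T$ and $A_0$, with the following
property. Let $\varphi\in G$, $\|\tilde\varphi\|_{H^\sigma}\le A_0$, $M\le\infty$, and
$\varepsilon:=\|\varphi-\tilde\varphi\|_{L^2}+M^{1-\sigma}\le\varepsilon_0$. Then
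$v(t)=\Phi^M_t\tilde\varphi$ exists on $[0,T]$, and there
\[
\|v(t)\|_{H^\sigma}\le A,\qquad\|v(t)-\Phi_t\varphi\|_{L^2}\lesssim\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $u(t)=\Phi_t\varphi$ and $\frac32<\sigma'<\sigma$. The Kato--Ponce commutator estimate
\cite{KP}, applied to $Sv$, gives
$\frac{\mathrm d}{\mathrm dt}\|v\|_{H^\sigma}\le C\|v\|_{H^{\sigma'}}\|v\|_{H^\sigma}$
uniformly in $M$. As long as $\|u-v\|_{H^{\sigma'}}\le1$, we thus have
$\|v\|_{H^\sigma}\le A:=A_0e^{C(A_0+1)T}$. During this time $v$ solves \eqref{eq:main} up to
the error $\frac12\partial_x\big(v^2-S((Sv)^2)\big)$, which is $O(M^{1-\sigma})$ in $L^2$.
Since $L\partial_x$ is skew-adjoint,
\[
\frac{\mathrm d}{\mathrm dt}\|u-v\|_{L^2}\lesssim
\|\partial_x(u+v)\|_{L^\infty}\|u-v\|_{L^2}+M^{1-\sigma},
\]
and so $\|u-v\|_{L^2}\lesssim\varepsilon$. By interpolation,
$\|u-v\|_{H^{\sigma'}}\le\frac12$ if $\varepsilon_0$ is small. A continuity argument
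completes the proof.
\end{proof}

We shall also use hypercontractivity \cite[Chapter 5]{Ja}: a polynomial $F$ of degree at most
$d$ in Gaussian variables satisfies
\begin{equation}\label{eq:hyper}
\|F\|_{L^q}\le C_d\,q^{d/2}\|F\|_{L^2},\qquad q\ge2 .
\end{equation}

\section{The quasi-invariant case}\label{sec:qi}

In this section $\alpha>\frac12$ and $s>2$. The proof of Theorem \ref{thm:qi} has two parts.
We first construct a modified energy for \eqref{eq:trunc}, and then estimate the moments of
its time derivative. All constants are independent of $M<\infty$. Let
$\beta=\min\{\alpha,1\}$, and choose $\sigma\in(\frac32,s-\frac12)$ so close to $s-\frac12$
that
\begin{equation}\label{eq:a}
a:=2s-2\sigma-\beta\in(0,\tfrac12).
\end{equation}

For nonzero integers $n_1,\dots,n_d$ with sum zero, let $N_1\ge\dots\ge N_d$ be their
absolute values in decreasing order. For $d=3$ put
\[
\Omega=p(n_1)+p(n_2)+p(n_3),\qquad \Psi=\sum_{j=1}^3n_j|n_j|^{2s}.
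\]

\begin{lemma}\label{lem:res}
There is $N_0$ such that $\Omega\neq0$ and $|\Psi/\Omega|\lesssim N_1^{2s-\alpha}$ whenever
$N_1\ge N_0$. Moreover, for $k\in\Z\setminus\{0\}$ and real $\xi$ with
$|\xi|\ge10\max\{|k|,N_0\}$,
\[
\Big|\partial_\xi^j\Big(\frac\Psi\Omega(\xi,-\xi-k,k)\Big)\Big|\lesssim|\xi|^{2s-\alpha-j},
\qquad j=0,1 .
\]
\end{lemma}

\begin{proof}
The sign of $p$ plays no role here, so assume that $p''(\xi)\simeq\xi^{\alpha-1}$ for
$\xi\ge k_0$, where $k_0$ is a positive integer. Let $\xi$ be large, let $1\le k\le\xi$ be an
integer, and put $k_1=\min\{k,k_0\}$. Then
\begin{align*}
p(\xi+k)-p(\xi)-p(k)
&=p(\xi+k_1)-p(\xi)-p(k_1)+\int_{k_1}^k\big(c(\xi+y)-c(y)\big)\dd y\\
&\gtrsim k_1\xi^\alpha+(k-k_1)\xi^\alpha .
\end{align*}
Thus $|\Omega|\gtrsim N_3N_1^\alpha$, also when the two largest arguments are not integers.
The mean value theorem gives $|\Psi|\lesssim N_3N_1^{2s}$. At $(\xi,-\xi-k,k)$ it also gives
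$|\partial_\xi\Psi|\lesssim|k||\xi|^{2s-1}$ and
$|\partial_\xi\Omega|\lesssim|k||\xi|^{\alpha-1}$. The claims follow.
\end{proof}

Define
\[
b(n_1,n_2,n_3)=\frac{\Psi}{6\Omega}\,\chi_M(n_1)\chi_M(n_2)\chi_M(n_3)
\]
if $N_1\ge N_0$ and no argument vanishes, and $b=0$ otherwise. This function is real, even and
symmetric. The modified energy is the real quantity $E+R$, where
\[
E(u)=\frac12\sum_{|n|\le M}|n|^{2s}|u_n|^2,\qquad
R(u)=\sum_{n_1+n_2+n_3=0}b(n_1,n_2,n_3)\,u_{n_1}u_{n_2}u_{n_3}.
\]

\begin{lemma}\label{lem:modified}
Along the flow of \eqref{eq:trunc} we have $\frac{\mathrm d}{\mathrm dt}(E+R)=Q_3+Q_4$, where
$|Q_3(u)|\lesssim\|u\|_{L^2}^3$ and
\[
Q_4(u)=-\frac i4\sum_{n_1+\dots+n_4=0}h(n_1,\dots,n_4)\,u_{n_1}u_{n_2}u_{n_3}u_{n_4}.
\]
The function $h$ is symmetric and finitely supported, vanishes if two of its arguments have sum
zero, and satisfies
\begin{equation}\label{eq:h}
|h|\lesssim N_3N_1^{2s-\beta}.
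\end{equation}
\end{lemma}

\begin{proof}
In Fourier variables, \eqref{eq:trunc} reads
\begin{equation}\label{eq:fourier}
\partial_tu_n=-ip(n)u_n-\frac{in}2\chi_M(n)\sum_{n_1+n_2=n}\chi_M(n_1)\chi_M(n_2)u_{n_1}u_{n_2}.
\end{equation}
After symmetrization,
\[
\frac{\mathrm dE}{\mathrm dt}=\frac i6\sum_{n_1+n_2+n_3=0}\Psi\prod_{j=1}^3\chi_M(n_j)u_{n_j}.
\]
The contribution of the linear term of \eqref{eq:fourier} to $\frac{\mathrm dR}{\mathrm dt}$
cancels the terms with $N_1\ge N_0$. The finitely many remaining terms form $Q_3$. The
contribution of the nonlinear term is $Q_4$, with $h=\sum_{i<j}h_{ij}$, where
\[
h_{12}=b(n_1+n_2,n_3,n_4)\,(n_1+n_2)\,\chi_M(n_1+n_2)\chi_M(n_1)\chi_M(n_2)
\]
and the other five terms are obtained by permuting the indices. Clearly $h$ is symmetric and
odd. If $n_1+n_2=0$, then also $n_3+n_4=0$. Changing all signs then only permutes the
arguments, so $h=0$.

Lemma \ref{lem:res} gives $|h_{ij}|\lesssim|n_i+n_j|N_1^{2s-\beta}$. This proves \eqref{eq:h}
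if $N_1\le100\max\{N_3,N_0\}$. Otherwise, label the arguments so that $|n_j|=N_j$. Then
$h_{12}$ and $h_{34}$ satisfy \eqref{eq:h}, because $|n_1+n_2|=|n_3+n_4|\le2N_3$. With
$B(\xi)=b(\xi,-\xi-n_4,n_4)$ we have
\begin{align*}
h_{13}&=B(n_1+n_3)\,(n_1+n_3)\,\chi_M(n_1+n_3)\,\chi_M(n_1)\,\chi_M(n_3),\\
h_{23}&=-B(n_1)\,(n_1+n_4)\,\chi_M(n_1+n_4)\,\chi_M(n_1+n_3+n_4)\,\chi_M(n_3).
\end{align*}
By Lemma \ref{lem:res} and the bound $|\chi_M'(\xi)|\lesssim|\xi|^{-1}$, these equal
$\pm B(n_1)n_1\chi_M(n_1)^2\chi_M(n_3)+O(N_3N_1^{2s-\beta})$, with opposite signs. Hence
$h_{13}+h_{23}$ satisfies \eqref{eq:h}, and so does $h_{14}+h_{24}$ for the same reason.
\end{proof}

Let $B_A$ denote the closed ball of radius $A$ in $H^\sigma$, and put $Q=Q_3+Q_4$.

\begin{lemma}\label{lem:moments}
There is $\theta<1$ such that, for all $A>0$ and $q\ge2$,
\[
\|1_{B_A}R\|_{L^q(\mu_s)}+\|1_{B_A}Q\|_{L^q(\mu_s)}\lesssim_A q^\theta .
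\]
Consequently $\|1_{B_A}e^{|R|}\|_{L^2(\mu_s)}\lesssim_A1$.
\end{lemma}

\begin{proof}
The term $Q_3$ is bounded on $B_A$. Let $F$ be either $R$ or $Q_4$. It is a form of degree $3$
or $4$ whose multiplier satisfies \eqref{eq:h} and vanishes when two arguments have sum zero.
By the rotation invariance of each $g_n$, two monomials $\prod g_{n_j}$ without such pairs are
orthogonal unless their indices agree up to order.

For $N=1,2,4,\dots$, split the terms with $N\le N_1<2N$ into $F_N'$, where $N_3\le N/4$, and
$F_N''$, where $N_3>N/4$. In both cases $N_2\ge N/3$. On $B_A$ we have
$\sum|n||u_n|\lesssim1$. Applying the Cauchy--Schwarz inequality to the two highest
frequencies, we get
\begin{equation}\label{eq:det}
|F_N'|+|F_N''|\lesssim N^{2s-\beta}N^{-2\sigma}=N^a\qquad\text{on }B_A .
\end{equation}

Orthogonality gives
\[
\|F_N''\|_{L^2(\mu_s)}^2\lesssim N^{1-2\beta}\sum_{|n|>N/4}|n|^{2-2s}
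\lesssim N^{4-2\beta-2s}\le N^{-1},
\]
so $\|F_N''\|_{L^q(\mu_s)}\lesssim q^2N^{-1/2}$ by \eqref{eq:hyper}.

To estimate $F_N'$, condition on the part $\tilde u$ of $u$ with frequencies $|n|\le N/4$. Since
$u\in B_A$ implies $\tilde u\in B_A$, we may assume that $\tilde u\in B_A$. Then $F_N'$ is a
quadratic form in the remaining Gaussian variables. The coefficient of $g_{n_1}g_{n_2}$ vanishes
unless $|n_1|\simeq|n_2|\simeq N$ and $n_1+n_2\ne0$, and it is $O(N^{-\beta}W(n_1+n_2))$. Here
$W$ is the sequence $|n||\tilde u_n|$ in the cubic case, and its convolution with $|\tilde u_n|$
in the quartic case. As $\|W\|_{\ell^2}\lesssim1$, the conditional $L^2$ norm of $F_N'$ is
$O(N^{1/2-\beta})$. Now \eqref{eq:hyper} with $d=2$ yields
$\|1_{B_A}F_N'\|_{L^q(\mu_s)}\lesssim qN^{1/2-\beta}$.

Combining these bounds with \eqref{eq:det}, we find
\[
\|1_{B_A}F\|_{L^q(\mu_s)}\lesssim
\sum_N\Big(\min\{N^a,qN^{\frac12-\beta}\}+\min\{N^a,q^2N^{-\frac12}\}\Big)
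\lesssim q^{\frac{a}{a+\beta-1/2}}+q^{\frac{2a}{a+1/2}} .
\]
Both exponents are less than $1$, because $\beta>\frac12$ and $a<\frac12$. The last claim follows
by expanding the exponential in a power series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qi}]
Let $\mathrm d\tilde\mu=e^{-R}\dd\mu_s$. Since the mean is zero, the nonlinear term in
\eqref{eq:fourier} does not contain $u_n$. Hence $\Phi_t^M$ preserves Lebesgue measure on the
modes $|n|\le M$, where $\mu_s$ has a density proportional to $e^{-E}$. The other modes are
rotated by fixed angles, which preserves their law. Thus, for a Borel set $\Sigma$,
\begin{equation}\label{eq:cov}
y(t):=\tilde\mu(\Phi_t^M\Sigma)
=\int_\Sigma\exp\Big(-\int_0^tQ(\Phi^M_\tau\varphi)\dd\tau\Big)\dd\tilde\mu(\varphi).
\end{equation}
Suppose that $\Sigma\subset G$ and that $M$ is large. By Lemma \ref{lem:stab},
$\Phi^M_t\Sigma\subset B_A$ for $0\le t\le T$. From \eqref{eq:cov}, H\"older's inequality and
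Lemma \ref{lem:moments} we obtain
\[
|y'(t)|\le\int_{\Phi_t^M\Sigma}|Q|\dd\tilde\mu\le Cq^\theta y(t)^{1-1/q}.
\]
Hence $y(0)^{1/q}\le y(T)^{1/q}+CTq^{\theta-1}$. The Cauchy--Schwarz inequality and Lemma
\ref{lem:moments} also give $\mu_s(\Sigma)^2\lesssim y(0)$ and
$y(T)^2\lesssim\mu_s(\Phi_T^M\Sigma)$.

Let $\mathcal N$ be a Borel set with $\mu_s(\mathcal N)=0$, and let $O\supset\mathcal N$ be open in
$L^2$. Apply the above to $\Sigma=G\cap(\Phi^M_T)^{-1}O$. On $G$ we have
$\Phi_T^M\varphi\to\Phi_T\varphi$ in $L^2$, so Fatou's lemma gives
\[
\mu_s(G\cap\Phi_T^{-1}\mathcal N)^2
\le\liminf_{M\to\infty}\mu_s\big(G\cap(\Phi^M_T)^{-1}O\big)^2
\le C\Big((C\mu_s(O))^{\frac1{2q}}+CTq^{\theta-1}\Big)^q .
\]
By outer regularity we may let $\mu_s(O)\to0$. Letting $q\to\infty$ afterwards, we see that the
left-hand side is zero. As $A_0$ was arbitrary, $\mu_{s,T}\ll\mu_s$. The same holds at time $-T$,
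and $\Phi_{-T}\colon X_{-T}\to X_T$ is the inverse of $\Phi_T$. This proves the equivalence.
\end{proof}

\section{Singularity for weak dispersion}\label{sec:sing}

From now on $0\le\alpha\le\frac12$ and $s>2+\alpha$. We approximate the solution by a low-frequency
solution plus a Gaussian field of high-frequency waves, and then compute the covariance of this
field. Fix $T$, $A_0$ and an integer $k\ge1$. Implicit constants may depend on these, but not on
the large integer $N$, and $o(1)$ refers to $N\to\infty$. The quantity to be studied is
\[
Z_N(f)=\frac1N\sum_{N<n\le2N}w(n)\,n^{2s}f_{n+k}\overline{f_n},\qquad
w(n)=\begin{cases}c(n),&\alpha>0,\\1,&\alpha=0.\end{cases}
\]
It depends only on $Pf$, where $P$ is the projection onto the frequencies $N/2\le n\le3N$.

Choose $r<3$, $\sigma$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:param}
\begin{gathered}
\tfrac32+\alpha<r<\sigma<s-\tfrac12,\qquad\alpha+2s-1+\gamma\big(\tfrac32-3\sigma\big)<0,\\
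(2s+2)(1-\gamma)<\alpha\quad\text{if }\alpha>0 .
\end{gathered}
\end{equation}
This is possible because the second expression tends to $\alpha+2-s<0$ as $\sigma\to s-\frac12$ and
$\gamma\to1$. Note that
\begin{equation}\label{eq:r}
r(1-\alpha)>\big(\tfrac32+\alpha\big)(1-\alpha)\ge1 .
\end{equation}

Let $K=N^\gamma$ and write $\varphi=\varphi^l+\varphi^h$, where $\varphi^l$ contains the frequencies
$|n|\le K$. Let $u$ and $v$ be the solutions of \eqref{eq:main} with data $\varphi$ and $\varphi^l$,
respectively. With $A$ as in Lemma \ref{lem:stab}, let $G_N$ be the set of $\varphi$ for which $v$
exists on $[0,T]$ and stays in the ball $\|v\|_{H^\sigma}\le A$. This is a condition on $\varphi^l$
only. On $G_N$ the function $v$ is smooth, and \eqref{eq:energy} and the equation give
\begin{equation}\label{eq:v}
\|v\|_{H^q}\lesssim_q K^{q-\sigma}\quad(q\ge\sigma),\qquad\|\partial_tv\|_{L^2}\lesssim1 .
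\end{equation}
By Lemma \ref{lem:stab}, $G\subset G_N$ for large $N$. By the same lemma and interpolation, for
$\varphi\in G$,
\begin{equation}\label{eq:conv}
v\to u\ \text{ in }C([0,T];H^r),\qquad\partial_tv\to\partial_tu\ \text{ in }C([0,T];L^2).
\end{equation}
Below, bounds written with $\lesssim$ or $O$ for objects built from $v$ are uniform on $G_N$, while
limits are taken for a fixed $\varphi\in G$.

Let $U(t,\tau)$ be the solution operator, on complex-valued functions, of the linearized equation
\begin{equation}\label{eq:lin}
\partial_tz+\partial_x(vz)+L(\partial_xz)=0 .
\end{equation}
Its norm on $L^2$ is $O(1)$ for $t,\tau\in[0,T]$, since $\|\partial_xv\|_{L^\infty}\lesssim1$. We write
$U=U(T,0)$ and $z=U\varphi^h$. Our approximation to $u(T)$ is $v(T)+z$.

\begin{lemma}\label{lem:approx}
For $\varphi\in G$ we have $Z_N(u(T))-Z_N(z)\to0$.
\end{lemma}

\begin{proof}
Let $y=u-v$. By Lemma \ref{lem:stab}, $\|y\|_{L^2}\lesssim K^{-\sigma}$ and
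$\|y\|_{H^\sigma}\lesssim1$. Splitting at frequency $K$ gives
$\|\partial_xy\|_{L^\infty}\lesssim K^{3/2-\sigma}$. The function $y$ solves \eqref{eq:lin} with
right-hand side $-y\partial_xy$ and data $\varphi^h$. Hence
$\|y(T)-z\|_{L^2}\lesssim K^{3/2-2\sigma}$. By \eqref{eq:v} with large $q$, the norm $\|Pv(T)\|_{L^2}$
decays faster than any power of $N$. Since $\|z\|_{L^2}\lesssim K^{-\sigma}$, it follows that
\[
|Z_N(u(T))-Z_N(z)|\lesssim N^{\alpha+2s-1}K^{-\sigma}K^{3/2-2\sigma},
\]
which tends to zero by \eqref{eq:param}.
\end{proof}

We identify an operator $\Gamma$ with its matrix $(\Gamma_{n,n'})$ in the basis $(e_n)$, and use the
normalized Hilbert--Schmidt norm $\nn\Gamma=N^{-1/2}\|\Gamma\|_{HS}$. Conditionally on $\varphi^l$, the
function $z$ is a real centred Gaussian field with
$\E(z_n\overline{z_{n'}}\mid\varphi^l)=N^{-2s}(\Gamma_N)_{n,n'}$, where
\[
\Gamma_N=UC_NU^*,\qquad C_N=\operatorname{diag}\big(1_{|n|>K}|n/N|^{-2s}\big).
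\]
The conditional mean of $Z_N(z)$ is therefore $\cM(\Gamma_N)$, where
\[
\cM(\Gamma)=\frac1N\sum_{N<n\le2N}w(n)\Big(\frac nN\Big)^{2s}\Gamma_{n+k,n}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:M}
|\cM(\Gamma)|\lesssim N^\alpha\nn{P\Gamma},\qquad\text{and}\qquad
|\cM(\Gamma)|\lesssim N^{\alpha-1}\Tr(P\Gamma P)\quad\text{if }\Gamma\ge0 .
\end{equation}

When $\alpha=0$, let $\rho$ be the solution of
\begin{equation}\label{eq:rho}
\partial_t\rho+\partial_x\big((c+u)\rho\big)=0,\qquad\rho(0)=1,
\end{equation}
given by the method of characteristics. It is continuous and positive. Define
\[
\kappa_k(\varphi)=\begin{cases}-(2s+1)\,u_k(T),&\alpha>0,\\
\big(\rho(T)^{2s+1}\big)_k,&\alpha=0.\end{cases}
\]
The main step towards Theorem \ref{thm:sing} is the following.

\begin{proposition}\label{prop:cov}
We have $\nn{P\Gamma_N}\lesssim1$ on $G_N$, and $\cM(\Gamma_N)\to\kappa_k(\varphi)$ for every
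$\varphi\in G$.
\end{proposition}

To prove it we construct approximate solutions of the equation for the covariance. Put
$\cU(t,\tau)\Gamma=U(t,\tau)\Gamma U(t,\tau)^*$ and $\cU=\cU(T,0)$. These maps are uniformly bounded in
the norm $\nn\cdot$. With
\[
\cK\Gamma=\partial_t\Gamma+i[p(D),\Gamma]+i(Dv\Gamma-\Gamma vD),
\]
Duhamel's formula for a family $\Gamma(t)$ of operators with smooth kernels reads
\begin{equation}\label{eq:duhamel}
\Gamma(T)-\cU\Gamma(0)=\int_0^T\cU(T,\tau)(\cK\Gamma)(\tau)\dd\tau .
\end{equation}
For a symbol $a(x,\xi)=\sum_ja_j(\xi)e^{ijx}$, define its Weyl quantization by
\[
\Op(a)_{n,n'}=a_{n-n'}\Big(\frac{n+n'}2\Big).
\]
All our symbols are supported in $I_N=\{N/C\le|\xi|\le CN\}$ for some fixed $C$. Parseval's identity then
gives
\begin{equation}\label{eq:parseval}
\nn{\Op(a)}\lesssim\sup_\xi\|a(\cdot,\xi)\|_{L^2}.
\end{equation}
On symbols, $\cK$ is approximated by the transport operator
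\[
\cT a=\partial_ta+c\,\partial_xa+\partial_x(va)-\xi\,\partial_xv\,\partial_\xi a .
\]
The next lemma estimates the error $\cE(a)=\cK\Op(a)-\Op(\cT a)$. The time derivatives cancel in
$\cE(a)$, so time is only a parameter here.

\begin{lemma}\label{lem:symbol}
Let $a=g(x)f(\xi)$, where $f$ is supported in $I_N$ and $|f^{(j)}|\le\lambda^{-j}$ for $0\le j\le3$ and
some $1\le\lambda\le N$. Then
\[
\nn{\cE(a)}\lesssim N\lambda^{-r}\|g\|_{H^r}+d_N(g).
\]
If $\alpha>0$, then $d_N(g)=N^{1+\alpha-r}\|\partial_xg\|_{H^{r-1}}$. If $\alpha=0$, then
$d_N(g)\lesssim\|\partial_xg\|_{L^2}$, and $d_N(g)\to0$ for fixed $g$.
\end{lemma}

\begin{proof}
Consider the matrix entry with $n-n'=j$ and $n+n'=2\xi$. The dispersive term contributes
$i\Delta(j,\xi)g_jf(\xi)$ to $\cE(a)$, where
\[
\Delta(j,\xi)=p(\xi+\tfrac j2)-p(\xi-\tfrac j2)-jc .
\]
If $\alpha>0$ and $\xi\in I_N$, then $|\Delta|\lesssim|j|^3N^{\alpha-2}$ for $|j|\le N/C$, and
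$|\Delta|\lesssim|j|^{1+\alpha}$ otherwise. In both cases $|\Delta|\lesssim|j|^rN^{1+\alpha-r}$. If
$\alpha=0$, then $|\Delta|\lesssim|j|$, and $\Delta\to0$ uniformly on $I_N$ for fixed $j$. This accounts for
$d_N(g)$.

For the terms containing $v$, first let $g=e_j$, and consider the entry with $n-n'=j+l$ and $n+n'=2\xi$.
For $\Gamma=\Op(a)$, this entry of $i(Dv\Gamma-\Gamma vD)$ is
$iv_l\big(nf(\xi-\frac l2)-n'f(\xi+\frac l2)\big)$. Its contribution to $\cE(a)$ is thus
$iv_l\,\epsilon(l,\xi)$, where
\begin{align*}
\epsilon(l,\xi)={}&\xi\Big(f(\xi-\tfrac l2)-f(\xi+\tfrac l2)+lf'(\xi)\Big)\\
&+\frac{j+l}2\Big(f(\xi-\tfrac l2)+f(\xi+\tfrac l2)-2f(\xi)\Big).
\end{align*}
By Taylor's formula, the first bracket is $O(\min\{|l|/\lambda,(|l|/\lambda)^3\})$ and the second is
$O(\min\{1,(|l|/\lambda)^2\})$. If $|l|\le N$, then $|\xi|\lesssim N$ on the support of $\epsilon$. If
$|l|>N$, each of the three terms in the first line is $O(N|l|/\lambda)$. As $1\le r\le3$ and
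$\lambda\le N$, we obtain in all cases
\[
|\epsilon(l,\xi)|\lesssim(1+|j|)\,N\,(|l|/\lambda)^r .
\]
For each $l$ only $O(N)$ values of $\xi\in\frac12\Z$ contribute. The norm $\nn\cdot$ of these terms is
therefore $O((1+|j|)N\lambda^{-r}\|v\|_{H^r})$. For general $g$, sum over $j$ and use
$\sum(1+|j|)|g_j|\lesssim\|g\|_{H^r}$.
\end{proof}

Suppose now that $\alpha>0$. We call $f=f_N(\xi)$ a \emph{bump} if it is supported in $I_N$ and
$|f^{(j)}|\lesssim_jN^{-j}$ for all $j$. Define
\[
f^\sharp=\frac{\xi f'-f}{c},\qquad\ell=\frac{\xi c'}{c},\qquad
\Theta(t,x,\xi)=x-t\,c(\xi)-t\,\ell(\xi)\,v(t,x).
\]
By \eqref{eq:order}, if $f$ is a bump, then so are $N^\alpha f/c$, $N^\alpha f^\sharp$, $\ell f$ and
$\xi\ell'f$. The following lemma provides two families of approximate solutions. The first oscillates
rapidly in $\xi$. The second follows the background $v$ and is accurate to higher order.

\begin{lemma}\label{lem:families}
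Let $\alpha>0$, let $f$ be a bump and let $j\in\Z$ be fixed. In the norm $\nn\cdot$,
\begin{align}
\cU\Op(e^{ijx}f)&=\Op(e^{ij\Theta(T)}f)+o(1),\label{eq:osc}\\
\cU\Op(f+v(0)f^\sharp)&=\Op(f+v(T)f^\sharp)+o(N^{-\alpha}),\label{eq:adiab}\\
\cU f(D)&=f(D)+O(N^{-\alpha}).\label{eq:rough}
\end{align}
\end{lemma}

\begin{proof}
We begin with two observations on oscillating symbols. First, expand $e^{-ijt\ell v}$ in a power series.
This writes $e^{ij\Theta}g(x)f(\xi)$ as a sum of products to which Lemma \ref{lem:symbol} applies with
$\lambda=N^{1-\alpha}$, because the $q$-th derivative of $e^{-ijtc(\xi)}$ is $O(N^{q(\alpha-1)})$ on $I_N$.
The resulting series converges since $H^r$ is an algebra, and
\begin{equation}\label{eq:Eosc}
\nn{\cE(e^{ij\Theta}gf)}\lesssim\big(N^{1-r(1-\alpha)}+N^{1+\alpha-r}\big)\|g\|_{H^r}.
\end{equation}
Both exponents are negative, by \eqref{eq:param} and \eqref{eq:r}. Second,
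\begin{equation}\label{eq:leibniz}
\cT(e^{ij\Theta}a)=e^{ij\Theta}\big(\cT a+ij\dot\Theta a\big),
\end{equation}
where
\begin{align*}
\dot\Theta&:=\partial_t\Theta+(c+v)\partial_x\Theta-\xi\,\partial_xv\,\partial_\xi\Theta\\
&=(1-\ell)v-t\ell\,\partial_tv+t(\xi\ell'-\ell)\,v\partial_xv .
\end{align*}
The terms of size $N^\alpha$ have cancelled by the choice of $\ell$, and
$\|\dot\Theta\|_{L^2}\lesssim1$ for $\xi\in I_N$.

Next we show that forcing terms of mean zero average out. Suppose that $g_N\to g$ in $C([0,T];L^2)$ and
that these functions have mean zero in $x$. We claim that, for every bump $f$,
\begin{equation}\label{eq:average}
\int_0^T\cU(T,\tau)\Op(e^{ij\Theta}g_Nf)(\tau)\dd\tau=o(1).
\end{equation}
By \eqref{eq:parseval} and density, we may assume that $g_N=g$ is a fixed smooth function. Let
$a=e^{ij\Theta}(\partial_x^{-1}g)f/c$. Then $\nn{\Op(a)}$ and $\nn{\cE(a)}$ are $O(N^{-\alpha})$. By
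\eqref{eq:leibniz}, $\cT a=e^{ij\Theta}gf+O(N^{-\alpha})$ in $L^2$, uniformly in $t$ and $\xi$. Thus
\eqref{eq:average} follows from \eqref{eq:duhamel} with $\Gamma=\Op(a)$.

For \eqref{eq:osc}, take $a=e^{ij\Theta}f$. By \eqref{eq:leibniz},
\[
\cT a=e^{ij\Theta}\big((f-\xi f')\partial_xv+ij\dot\Theta f\big).
\]
This is a finite sum of terms $e^{ij\Theta}g_N\tilde f$, where $\tilde f$ is a bump and $g_N$ is one of
$\partial_xv$, $v$, $t\partial_tv$ and $tv\partial_xv$. These functions have mean zero, and they converge by
\eqref{eq:conv}. Now \eqref{eq:osc} follows from \eqref{eq:duhamel}, \eqref{eq:Eosc} and
\eqref{eq:average}.

For \eqref{eq:adiab}, take $a=f+vf^\sharp$. By the definition of $f^\sharp$,
\[
\cT a=f^\sharp\partial_tv+\big(2f^\sharp-\xi(f^\sharp)'\big)v\partial_xv .
\]
So $N^\alpha\cT a$ is a sum of two terms of the form in \eqref{eq:average}, with $j=0$. Lemma
\ref{lem:symbol} with $\lambda=N$ gives
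\[
\nn{\cE(a)}\lesssim N^{1-r}+N^{-\alpha}N^{1+\alpha-r}=o(N^{-\alpha}).
\]
Together with \eqref{eq:duhamel}, this proves \eqref{eq:adiab}. If we instead estimate $\Op(\cT a)$ and
$\Op(vf^\sharp)$ directly by \eqref{eq:parseval} and \eqref{eq:v}, we obtain \eqref{eq:rough}, uniformly on
$G_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov} for $\alpha>0$]
We first discard the frequencies far from $N$. Let $P'$ be the projection onto the frequencies with $|n|>K$
and $n\notin[N/4,4N]$. The operator $V=(U^*)^{-1}$ is bounded uniformly in $N$, and it is the solution
operator of $\partial_ty+v\partial_xy+L(\partial_xy)=0$. Differentiating this equation in $x$ gives
\eqref{eq:lin}, so $DV=UD$.

Take $\zeta\in C_0^\infty(\frac14,4)$ equal to $1$ on $[\frac12,3]$, and let $f(\xi)=\zeta(\xi/N)\xi/N$. By
\eqref{eq:rough}, $Uf(D)U^*=f(D)+W$ with $\nn W\lesssim N^{-\alpha}$. Multiplication by $V$ on the right
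yields
\[
Uf(D)=N^{-1}\zeta(D/N)\,UD+WV .
\]
If $P'e_n=e_n$, then $f(n)=0$, and hence $\zeta(D/N)Ue_n=-(N/n)WVe_n$. Therefore
\begin{equation}\label{eq:local}
\nn{PUP'}\lesssim(N/K)N^{-\alpha}.
\end{equation}

Now let $f(\xi)=F(\xi/N)$, where $F\in C_0^\infty(\frac18,8)$ satisfies $0\le F(\eta)\le\eta^{-2s}$, and
$F(\eta)=\eta^{-2s}$ on $[\frac14,4]$. Write $C_N=f(D)+C'$. For large $N$, the operator $C'$ is diagonal with
$0\le C'\le(N/K)^{2s}P'$. By \eqref{eq:local} and the second bound in \eqref{eq:M},
\[
\nn{P\,\cU C'}\lesssim(N/K)^{2s+1}N^{-\alpha},\qquad|\cM(\cU C')|\lesssim(N/K)^{2s+2}N^{-\alpha}.
\]
Both tend to zero by \eqref{eq:param}. As $\nn{\cU f(D)}\lesssim1$, this proves that
$\nn{P\Gamma_N}\lesssim1$.

Since $k\neq0$, we have $\cM(f(D))=0$. Hence \eqref{eq:adiab} and the first bound in \eqref{eq:M} give
\begin{equation}\label{eq:two}
\cM(\Gamma_N)=\cM\big(\Op(v(T)f^\sharp)\big)-\cM\big(\cU\Op(v(0)f^\sharp)\big)+o(1).
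\end{equation}
On $[N/4,4N]$ we have $f^\sharp=-(2s+1)(\xi/N)^{-2s}/c(\xi)$. The first term on the right of \eqref{eq:two} is
therefore
\[
\frac{v_k(T)}N\sum_{N<n\le2N}c(n)\Big(\frac nN\Big)^{2s}f^\sharp\Big(n+\frac k2\Big)
\longrightarrow-(2s+1)u_k(T).
\]

It remains to show that the second term tends to zero. This is where $T\ne0$ is used. By \eqref{eq:M} and
\eqref{eq:parseval}, the functionals $g\mapsto\cM(\cU\Op(gf^\sharp))$ are uniformly bounded on $L^2$. Since
$v(0)\to\varphi$ in $L^2$ and $\varphi$ has mean zero, it suffices to treat $g=e_j$ with a fixed $j\neq0$. Apply
\eqref{eq:osc} to the bump $N^\alpha f^\sharp$. With $\xi_n=n+\frac k2$, we get
\[
\cM\big(\cU\Op(e^{ijx}f^\sharp)\big)=\frac1N\sum_{N<n\le2N}e^{i\phi_n}B_n+o(1),
\]
where
\[
\phi_n=-jTc(\xi_n),\qquad
B_n=c(n)\Big(\frac nN\Big)^{2s}f^\sharp(\xi_n)\big(e^{-ijT\ell(\xi_n)v(T)}\big)_{k-j}.
\]
We have $|B_n|\lesssim1$ and $|B_{n+1}-B_n|\lesssim N^{-1}$. By \eqref{eq:order}, the increments
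$\delta_n=\phi_{n+1}-\phi_n$ satisfy $|\delta_n|\simeq N^{\alpha-1}$ and
$|\delta_{n+1}-\delta_n|\lesssim N^{\alpha-2}$. Thus the sequence $B_n/(e^{i\delta_n}-1)$ has supremum and total
variation $O(N^{1-\alpha})$. Writing $e^{i\phi_n}=(e^{i\phi_{n+1}}-e^{i\phi_n})/(e^{i\delta_n}-1)$ and summing by
parts, we conclude that $N^{-1}\sum e^{i\phi_n}B_n=O(N^{-\alpha})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov} for $\alpha=0$]
Fix an integer $q\ge2s$. By \eqref{eq:v}, $\|\partial_x^{1+j}v\|_{L^\infty}\lesssim K^j$ for $0\le j\le q$. By the
usual energy estimate, the quantity $\sum_{j\le q}K^{-2j}\|\partial_x^jy\|_{L^2}^2$ therefore grows at most by a
bounded factor along solutions $y$ of \eqref{eq:lin}. It follows that
$\|PUe_n\|_{L^2}\lesssim\min\{1,|n/N|^q\}$ for $|n|>K$. Consequently, if $C'$ is diagonal and $0\le C'\le C_N$, then
\begin{equation}\label{eq:tails}
\nn{P\,\cU C'}^2\lesssim\frac1N\sum_{n:\ C'_{n,n}\neq0}\min\{1,|n/N|^{-4s}\}.
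\end{equation}
In particular, $\nn{P\Gamma_N}\lesssim1$.

Let $\delta>0$ be small. Choose $F\in C_0^\infty(\R\setminus\{0\})$ with $0\le F(\eta)\le|\eta|^{-2s}$, and
$F(\eta)=|\eta|^{-2s}$ for $\delta\le|\eta|\le1/\delta$. By \eqref{eq:M} and \eqref{eq:tails}, for large $N$,
\begin{equation}\label{eq:delta}
\cM(\Gamma_N)=\cM\big(\cU F(D/N)\big)+O(\delta^{1/2}).
\end{equation}
Put $H(\rho,\eta)=\rho F(\eta/\rho)$ and $a^\varepsilon=H(\rho^\varepsilon(t,x),\xi/N)$, where $\rho^\varepsilon$ is
a mollification in $x$ of the solution of \eqref{eq:rho}. Then $a^\varepsilon(0)=F(\xi/N)$. Since
$H=\rho\,\partial_\rho H+\eta\,\partial_\eta H$, we have
\[
\cT a^\varepsilon=(\partial_\rho H)(\rho^\varepsilon,\xi/N)\,
\Big(\partial_t\rho^\varepsilon+\partial_x\big((c+v)\rho^\varepsilon\big)\Big).
\]
The first factor is bounded, and supported in a set $I_N$, uniformly in $\varepsilon$. As $N\to\infty$, the second
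factor converges in $C([0,T];L^2)$ to $\partial_x\big(u\rho^\varepsilon-(u\rho)^\varepsilon\big)$. By Friedrichs'
commutator lemma, the latter tends to zero in $L^1(0,T;L^2)$ as $\varepsilon\to0$.

For fixed $\varepsilon$, expand $a^\varepsilon$ in a Fourier series in $x$. Its coefficients, as functions of
$\eta=\xi/N$, decay rapidly in $C^3$. Lemma \ref{lem:symbol} with $\lambda=N$ and dominated convergence show that
$\nn{\cE(a^\varepsilon)}\to0$, uniformly in $t$. Letting first $N\to\infty$ and then $\varepsilon\to0$ in
\eqref{eq:duhamel}, we obtain
\[
\cU F(D/N)=\Op\big(H(\rho(T),\xi/N)\big)+o(1).
\]
If $\delta$ is small enough, then $H(\rho(T),\eta)=\rho(T)^{2s+1}\eta^{-2s}$ for $1\le\eta\le3$. Hence
$\cM(\cU F(D/N))\to\kappa_k(\varphi)$. Finally, let $\delta\to0$ in \eqref{eq:delta}.
\end{proof}

What remains is to control the fluctuations of $Z_N(z)$ about its conditional mean.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
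Let $\cF_N$ be the $\sigma$-algebra generated by $\varphi^l$. Define $Y_N=Z_N(z)-\cM(\Gamma_N)$ on $G_N$, and
$Y_N=0$ elsewhere. Since $G_N\in\cF_N$, we have $\E(Y_N\mid\cF_N)=0$. By Wick's formula and the identity
$\overline{z_n}=z_{-n}$, the conditional covariance of $z_{n+k}\overline{z_n}$ and $z_{n'+k}\overline{z_{n'}}$ is
\[
N^{-4s}\Big((\Gamma_N)_{n+k,n'+k}\overline{(\Gamma_N)_{n,n'}}
+(\Gamma_N)_{n+k,-n'}\overline{(\Gamma_N)_{n,-n'-k}}\Big).
\]
Sum over $n$ and $n'$, and use the Cauchy--Schwarz inequality and Proposition \ref{prop:cov}. On $G_N$ this gives
\begin{equation}\label{eq:variance}
\E\big(|Y_N|^2\mid\cF_N\big)\lesssim N^{2\alpha-2}\|P\Gamma_N\|_{HS}^2\lesssim N^{2\alpha-1}.
\end{equation}
Moreover, Lemma \ref{lem:approx} and Proposition \ref{prop:cov} show that, at every point of $G$,
\begin{equation}\label{eq:final}
Z_N(\Phi_T\varphi)=\kappa_k(\varphi)+Y_N(\varphi)+o(1).
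\end{equation}
If $\alpha<\frac12$, then $Y_N\to0$ in $L^2(\mu_s)$. As $A_0$ is arbitrary, this proves (iii).

To include the endpoint we average over scales. For all $\alpha\le\frac12$, the sequence $Y_N$ is bounded in
$L^2(\mu_s)$ by \eqref{eq:variance}, and $Y_N$ is orthogonal to $L^2(\cF_N)$. These subspaces increase and have dense
union, so $Y_N\to0$ weakly. By Mazur's lemma, there are finite convex combinations
$\sum_{N\ge j}\theta_{j,N}Y_N$ with $L^2(\mu_s)$ norm at most $2^{-j}$. They tend to zero almost surely as
$j\to\infty$. Define
\[
Z_\infty(f)=\lim_{j\to\infty}\sum_{N\ge j}\theta_{j,N}Z_N(f)
\]
when the limit exists, and $Z_\infty(f)=0$ otherwise. By \eqref{eq:final},
\begin{equation}\label{eq:tail}
Z_\infty(\Phi_T\varphi)=\kappa_k(\varphi)\qquad\text{for $\mu_s$-almost every }\varphi\in G .
\end{equation}

Let $\nu$ be a product measure. The Borel function $Z_\infty$ is unchanged if finitely many Fourier coefficients
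are altered. By Kolmogorov's zero-one law, $\nu$ is carried by $\{Z_\infty=\omega\}$ for some
$\omega\in\mathbb C$. On the other hand, translating $\varphi$ by $x_0$ preserves $\mu_s$ and $G$, and multiplies
$\kappa_k$ by $e^{ikx_0}$. If $\omega\neq0$, the sets $G\cap\{\kappa_k=e^{i\vartheta}\omega\}$ with
$0\le\vartheta<2\pi$ are thus disjoint and of equal measure, and so they are null. Whatever the value of $\omega$,
it follows from \eqref{eq:tail} that $Z_\infty\circ\Phi_T\neq\omega$ almost everywhere on
$G\cap\{\kappa_k\ne0\}$. The image under $\Phi_T$ of the restriction of $\mu_s$ to this set is therefore singular with
respect to $\nu$. Taking the union over all positive integers $k$ and $A_0$, we conclude that
$\mu_{s,T}\perp\nu$, provided that
\begin{equation}\label{eq:nondeg}
\mu_s\{\varphi\in X_T:\kappa_k(\varphi)=0\text{ for all }k\ge1\}=0 .
\end{equation}

If $\alpha>0$, the vanishing of all $\kappa_k$ means that $u(T)=0$, and hence that $\varphi=0$. So
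\eqref{eq:nondeg} holds for every $T>0$, which proves (i).

If $\alpha=0$, the vanishing of all $\kappa_k$ means that $\rho(T)$ is constant, that is, $\rho(T)\equiv1$. Let
$\varphi\neq0$ and suppose that $\rho(t_0)\equiv1$. By \eqref{eq:rho}, each coefficient $\rho_k$ is $C^1$ in time,
with $\partial_t\rho_k(t_0)=-iku_k(t_0)$. This is nonzero for some $k\ge1$. The times at which $\rho\equiv1$ thus
form a closed and discrete subset of the interval of existence, and every compact subinterval contains only finitely
many of them.

Suppose that \eqref{eq:nondeg} failed for uncountably many $T>0$. Since $X_T$ is the union of the sets $X_{T'}$ with
rational $T'>T$, there would be $T'$, $\varepsilon>0$ and distinct times $t_1,t_2,\ldots\in(0,T')$ with
\[
\mu_s\{\varphi\in X_{T'}:\rho(t_j)\equiv1\}\ge\varepsilon\qquad\text{for all }j .
\]
The set of data belonging to infinitely many of these events would have measure at least $\varepsilon$. This
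contradicts the previous paragraph, and (ii) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} L.~Abdelouhab, J.~L.~Bona, M.~Felland and J.-C.~Saut, \emph{Nonlocal models for nonlinear,
dispersive waves}, Phys. D 40 (1989).

\bibitem{Ar} M.~N.~Arnesen, \emph{Non-uniform dependence on initial data for equations of Whitham type},
arXiv preprint (2016).

\bibitem{Ba} G.~Baxter, \emph{A strong limit theorem for Gaussian processes}, Proc. Amer. Math. Soc. 7 (1956).

\bibitem{BG} F.~P.~Bretherton and C.~J.~R.~Garrett, \emph{Wavetrains in inhomogeneous moving media}, Proc. Roy.
Soc. London A 302 (1968).

\bibitem{Coe} J.~Coe, \emph{Singular evolution of Gaussian measures under energy-critical and supercritical
nonlinear Schr\"odinger equations}, arXiv:2611.03065.

\bibitem{CT} J.~Coe and L.~Tolomeo, \emph{Sharp quasi-invariance threshold for the cubic Szeg\H{o} equation},
arXiv:2404.14950.

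\bibitem{Fo} J.~Forlano, \emph{Improved quasi-invariance result for the periodic Benjamin--Ono--BBM equation},
arXiv:2501.17180.

\bibitem{FS} J.~Forlano and K.~Seong, \emph{Transport of Gaussian measures under the flow of one-dimensional
fractional nonlinear Schr\"odinger equations}, arXiv:2102.13398.

\bibitem{GLT} G.~Genovese, R.~Luc\`a and N.~Tzvetkov, \emph{Quasi-invariance of Gaussian measures for the periodic
Benjamin--Ono--BBM equation}, arXiv:2107.03445.

\bibitem{GMMP} P.~G\'erard, P.~A.~Markowich, N.~J.~Mauser and F.~Poupaud, \emph{Homogenization limits and Wigner
transforms}, Comm. Pure Appl. Math. 50 (1997).

\bibitem{HITW} J.~K.~Hunter, M.~Ifrim, D.~Tataru and T.~K.~Wong, \emph{Long time solutions for a Burgers--Hilbert
equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Ja} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

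\bibitem{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm.
Pure Appl. Math. 41 (1988).

\bibitem{KT} H.~Koch and N.~Tzvetkov, \emph{Nonlinear wave interactions for the Benjamin--Ono equation}, Int. Math.
Res. Not. (2005).

\bibitem{NT} N.~Nikov and L.~Tolomeo, \emph{Gaussian measures under the Navier--Stokes and heat flows are mutually
singular}, arXiv:2610.23591.

\bibitem{OST} T.~Oh, P.~Sosoe and N.~Tzvetkov, \emph{An optimal regularity result on the quasi-invariant Gaussian
measures for the cubic fourth order nonlinear Schr\"odinger equation}, J. \'Ec. polytech. Math. 5 (2018).

\bibitem{PTV1} F.~Planchon, N.~Tzvetkov and N.~Visciglia, \emph{Transport of Gaussian measures by the flow of the
nonlinear Schr\"odinger equation}, Math. Ann. 378 (2020).

\bibitem{PTV2} F.~Planchon, N.~Tzvetkov and N.~Visciglia, \emph{Modified energies for the periodic generalized KdV
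equation and applications}, Ann. Inst. H. Poincar\'e C 40 (2023).

\bibitem{dSL} A.-S.~de Suzzoni and M.~Latocca, \emph{Obstruction to quasi-invariance of Gaussian measures under
transport flows on Riemannian manifolds}, arXiv:2609.01105.

\bibitem{Tz} N.~Tzvetkov, \emph{Quasi-invariant Gaussian measures for one-dimensional Hamiltonian partial
differential equations}, Forum Math. Sigma 3 (2015); arXiv:1506.03672.

\bibitem{TV} N.~Tzvetkov and N.~Visciglia, \emph{Invariant measures and long-time behavior for the Benjamin--Ono
equation}, Int. Math. Res. Not. (2014).

\bibitem{Zh} P.~E.~Zhidkov, \emph{Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory},
Lecture Notes in Mathematics 1756, Springer, 2001.

\end{thebibliography}

\end{document}
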